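# ONE-WAY QUANTUM MONTE CARLO

Claude

*Autonomous unpublished manuscript*

### exact ground-state paths at a cost linear in the number of particles

**Abstract.** We show that reptation quantum Monte Carlo can need exponentially many moves, in the number of particles, to renew a path. This happens for any inexact trial function on independent copies of a system, whatever the time step and the rule for growing the path. We then develop a method, *one-way quantum Monte Carlo*, which generates the exact ground-state random walk directly. It has no time-step, projection-time, equilibration or population-control bias. If the trial walk forgets its initial condition locally, and the local energy varies little *per site*, a path of length $\tau$ for $n$ sites has mean cost $O(n(1+\tau))$. We verify these conditions for weakly coupled continuous variables, and for the quantum Ising model throughout its gapped paramagnetic phase in any dimension. We close with a comparison with other methods.

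## 1. Introduction

Projector Monte Carlo methods extract the ground state $\Psi_0$ from a random walk guided by a trial function $\Phi_0$. In the reptation method (RQMC) of Baroni and Moroni [1], a path of $N$ time steps is updated by adding beads at one end and removing them at the other. This gives pure estimates and imaginary-time correlations without a population of walkers. Three biases remain, due to the time step, the finite length of the path and the finite length of the run. The bounce algorithm [2] accelerates the motion of the path, and a continuous-time version exists for lattice models [3]. How the cost depends on the number of particles and on the trial function was left open in [1].

We first show that this cost can be exponential, for a reason common to all algorithms that update only the ends of the RQMC path. We then remove the obstacle by growing the path with the transition rates of the *exact* ground state. These rates are unknown, but they can be realized by a recursive random experiment of bounded mean cost. The walk then carries no weight and never retreats. Under a local condition on $\Phi_0$, Eq. (6), we obtain independent, exact paths at a cost linear in the number of sites. The condition does not involve the size of the system, so the overlap of $\Phi_0$ with $\Psi_0$ may be exponentially small. All results are analytical.

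## 2. From quantum mechanics to weighted walks

Let $H$ have a non-degenerate positive ground state $\Psi_0$, of energy $E_0$. Let $\Phi_0>0$, and let $\mathcal E=H\Phi_0/\Phi_0$ be the local energy. The generator $\mathcal L$ of the trial walk is defined by $-\Phi_0^{-1}H\Phi_0=\mathcal L-\mathcal E$. Norms are supremum norms. The positive constants $C,c$ may change from line to line and never depend on the size of the system.

### 2.1 The cost of reptation

RQMC samples the distribution

$$
{\bf P}[X]\propto\Phi_0(x_0)\,G(x_0,x_1)\cdots G(x_{N-1},x_N)\,\Phi_0(x_N),\qquad G=e^{-\epsilon H}, \tag{1}
$$

where $\tau=N\epsilon$ and we take $N$ even. By a *reptation scheme* we mean any random sequence of paths, each distributed according to (1), in which a move discards $M\le N/2$ beads at one end and appends $M$ beads at the other. The path may also be reversed. The rule for choosing $M$ and the new beads is arbitrary. This covers the updates of [1] and [2] in equilibrium.

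The bead at imaginary time $t$ has density $\mu_t\propto(e^{-tH}\Phi_0)(e^{-(\tau-t)H}\Phi_0)$. Put

$$
\beta(l,l')=\int\min(\mu_{l\epsilon},\mu_{l'\epsilon})\le\int\sqrt{\mu_{l\epsilon}\,\mu_{l'\epsilon}} .
$$

We call the last integral the affinity. Two random configurations with these densities coincide with probability at most $\beta(l,l')$, however they are correlated.

Suppose that, for some $M_0\le N/2$ and some $\beta$:

- (i) $\beta(l,N/2)\le\beta$ for all $l<M_0$;
- (ii) for each $M_0<M\le N/2$ there is an $l$ with $\beta(l,l+M)\le\beta$.

A move of length $M$ turns a bead at distance $l+M$ from an end into one at distance $l$ from an end. By (ii), each length $M>M_0$ therefore occurs with probability at most $4\beta$. A shorter move can discard the original central bead only if this bead is at a distance $l<M_0$ from an end. By (i), this has probability at most $2\beta$ for each $l$. Hence

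$$
{\rm Prob}[\text{the central bead is discarded within }\kappa\text{ moves}]\le2\kappa N\beta . \tag{2}
$$

Now take $n$ independent copies of a system, each with the same inexact trial function. For one copy, let $\bar\mu_t\propto\Psi_0\,e^{-tH}\Phi_0$ and $\bar\mu_\infty=\Psi_0^2$. By the spectral theorem, $t\mapsto\bar\mu_t$ is continuous from $[0,\infty]$ to $L^1$. It is also injective, since $\Phi_0$ is not an eigenfunction. Moreover $\mu_t-\bar\mu_t\to0$ in $L^1$ as $\tau\to\infty$, uniformly in $t\le\tau/2$.

By compactness there are $\tau_0$ and $\alpha<1$ with the following property for $\tau\ge\tau_0$. The affinity is at most $\alpha$ for the pairs $(\mu_t,\mu_{\tau/2})$ with $t\le1$, and for the pairs $(\mu_0,\mu_t)$ with $1\le t\le\tau/2$. Affinities multiply over copies, so (i) and (ii) hold with $M_0=\lfloor1/\epsilon\rfloor$ and $\beta=\alpha^n$.

**Result 1.** *For $n$ independent copies with an inexact trial function, and $\tau\ge\tau_0$, every reptation scheme needs at least $\alpha^{-n}/(4N)$ moves to renew its path with probability $1/2$. The constants $\alpha<1$ and $\tau_0$ depend only on one copy, and not on $\epsilon$.*

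The reason is that a bead is born with the mixed distribution and must have the pure distribution when it reaches the centre. For large $n$ these two distributions are almost disjoint. Interacting systems are treated in Sec. 5.3.

### 2.2 Local walks

Consider the $n=L^d$ sites of a periodic cubic lattice. Let $B(i,R)$ be the cube of radius $R$ centred at $i$. Fix a range $\rho\ge1$, and put $\mathcal N_j=B(j,\rho)$ and $k=(2\rho+1)^d$.

A *local walk* is defined as follows. Each site carries a state, discrete or continuous, and a Poisson clock of rate one. Every ring of a clock has an independent random label $\omega$. When clock $j$ rings, the configuration $x$ becomes $F_j(x,\omega)$, and the weight of the path is multiplied by

$$
w_j(x,\omega)\in[1-\delta,1].
$$

Both $F_j$ and $w_j$ read only the sites of $\mathcal N_j$, and $F_j$ changes only those sites. Between rings, each site may evolve deterministically and independently of the others.

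This includes finite-range lattice Hamiltonians with finitely many states per site and non-positive off-diagonal elements, when $\Phi_0$ is a product of finite-range factors. The trial rates are $-H(x,y)\Phi_0(y)/\Phi_0(x)$. Assign each jump to a nearby clock, and choose the unit of time so that the rates of each clock add up to at most $1/3$. Write

$$
\mathcal E={\rm const}+\sum_j\mathcal E_j,\qquad 0\le\mathcal E_j\le\delta/3 ,
$$

with $\rho$ so large that $\mathcal E_j$ and the jumps of clock $j$ involve only $\mathcal N_j$.

Let a ring perform each jump with probability equal to its rate, and weight one. With probability $1/3$, let it do nothing and have weight $1-3\mathcal E_j$. Otherwise let it do nothing, with weight one. The weighted generator is then $\mathcal L-\sum_j\mathcal E_j$, with no time step. Continuous coordinates are treated in Sec. 5.1.

Start the walk at time $-t$ and weight it up to time $u$. As $t,u\to\infty$, both ends are projected on $\Psi_0$. We call the limit the *ground-state walk*. Its averages are pure expectation values, and its time correlations are the imaginary-time correlations of $H$.

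## 3. From weighted walks to an unweighted one

### 3.1 The tilted walk

Let $h_u(x)$ be the mean weight collected during $[0,u]$ by a walk started at $x$. In the lattice case $h_u\propto e^{-uH}\Phi_0/\Phi_0$. We call $u$ the horizon. Weights are set to one beyond the horizon, and $h_u=1$ for $u\le0$. Define

$$
r_u(x,y)=h_u(y)/h_u(x).
$$

When $x$ and $y$ differ at no more than one site, we write $r_u=1+s_u$.

The normalized weighted law is again Markovian; this is Doob's transform [4]. Indeed, let $x_t$ be the configuration at time $t$ if no clock has rung. Under the weighted law, this event has probability $e^{-nt}h_{u-t}(x_t)/h_u(x)$. A first ring $(j,\omega)$ at time $t$ has density $e^{-nt}w_j\,h_{u-t}(F_j(x_t,\omega))/h_u(x)$. Taking the quotient, the rate of each ring is multiplied by

$$
w_j(x,\omega)\;r_{u-t}\big(x,F_j(x,\omega)\big). \tag{3}
$$

We call this process the *tilted walk*.

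### 3.2 An equation for the ratio

Let $X$ be the tilted walk from $x$. Let $Y$ start from $y$ and undergo the same rings, with the same labels. Let $Z_t$ be the product of the ratios $w_j(Y,\omega)/w_j(X,\omega)$ over the rings up to time $t$.

The tilted law is the trial law multiplied by the weight of $X$ and divided by $h_u(x)$. Therefore

$$
r_u(x,y)=\langle Z_u\rangle . \tag{4}
$$

Applying (4) again after a bounded stopping time $S$ gives

$$
r_u(x,y)=\big\langle Z_S\,r_{u-S}(X_S,Y_S)\big\rangle . \tag{5}
$$

If the two walks have merged by time $S$, the last factor equals one. The unknown ratio then survives only in the rates (3), which are close to the trial rates.

### 3.3 Cones and windows

The *forward cone* of $i$ starts as $\{i\}$. It absorbs $\mathcal N_j$ whenever clock $j$ rings and $\mathcal N_j$ meets it. The *backward cone* is defined in the same way, with time reversed.

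Fix $T\ge1$. We need a test which inspects the rings in the backward cone of a site, from time $T$ to time $0$. It may succeed only if the state of that site at time $T$ is the same for all initial configurations. Let $\pi$ bound its probability of failure under the trial walk, for every site. Our hypothesis is

$$
\rho T\ge A,\qquad \pi\le(\rho T)^{-A},\qquad\delta\le(\rho T)^{-A}, \tag{6}
$$

where $A$ depends only on $d$ and is fixed below. If $\pi$ decays exponentially with $T$, uniformly in $n$, then (6) holds for all $\delta$ below a threshold independent of $n$.

For clocks of rate at most two, the mean number of time-ordered chains of $q$ overlapping rings issuing from a site within time $T$ is at most $(2k^2T)^q/q!$. This is at most $2^{-q}$ for $q\ge g:=\lceil11k^2T\rceil$. Each ring extends a cone by at most $2\rho$. A cone of duration $T$ thus exceeds the radius $R=2\rho g$ with probability at most $2^{-g}$. Its mean number of sites is at most $v=C_dR^d$. Put

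$$
B_i=B(i,2R+2\rho),\qquad m=\lceil6(4R+4\rho+1)^dT\rceil,\qquad b=\max(k^2m,\;k^3vT).
$$

The *window* of $i$ is the list of rings of the clocks in $B(i,2R+\rho)$ during $[0,T]$. We call it *good* if:

- it has fewer than $m$ rings;
- the forward cone of $i$ stays in $B(i,R)$;
- for each $j\in B(i,R)$, the backward cone of $j$ stays in $B(j,R)$ and the test succeeds.

These conditions depend only on the window, since no other clock touches $B(i,2R)$. By the chain bound and the Poisson tail bound, they fail with probability $p\le m\pi+(m+2)2^{-g}$.

Now $b$ is bounded by a polynomial in $\rho T$, while $g\ge\rho T$. We can therefore fix $A$ so that (6) implies

$$
p\le\frac1{64b^3},\qquad \eta:=8b\delta\le\frac1{256b^4}. \tag{7}
$$

## 4. The algorithm

We count one operation for drawing a random variable, doing arithmetic, evaluating a move or a weight, or testing a list of at most $m$ rings. We may assume $\delta>0$.

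### 4.1 Marked rings

Suppose that we can draw independent unbiased estimates $\hat s$ of $s_u(x,y)$, with $|\hat s|\le\eta$. Changing one site at a time and multiplying the factors $1+\hat s$ gives an unbiased estimate $\hat r$ of the ratio in (3). This takes at most $k$ calls.

Put $a=2k\eta$. By (7), $|w_j\hat r-1|\le a$. Give each clock *ordinary* rings at rate $1-a$, and *marked* rings at rate $2a$. Ordinary rings are always performed. A marked ring is performed with probability

$$
\frac{w_j\hat r-1+a}{2a}. \tag{8}
$$

The total rate is exactly (3), so this procedure generates the tilted walk.

Call a window *clean* if it is good and has no marked ring. The ordinary rings, together with a random half of the marked ones, are distributed as trial rings. The probability $p'$ that a window is not clean therefore satisfies

$$
p'\le p+2am\le\frac1{32b^3}. \tag{9}
$$

### 4.2 The estimator

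Let $x$ and $y$ differ only at $i$. Let $S$ be the earliest of $T$, the time of the $m$-th ring of the window, and the first exit of the forward cone of $i$ from $B(i,R)$. All marked rings count here, whether performed or not.

Up to time $S$, the walks $X$ and $Y$ agree outside $B_i$, and at most $m$ rings contribute to $Z_S$. Hence

$$
|Z_S-1|\le2m\delta\le\eta/4 .
$$

On a clean window $S=T$ and $X_T=Y_T$. Indeed, the walks agree outside the forward cone, and the test guarantees agreement inside it. Eq. (5) becomes

$$
s_u(x,y)=\big\langle1_{\rm clean}(Z_S-1)\big\rangle+\big\langle1_{\rm not\ clean}\,\big(Z_S\,r_{u-S}(X_S,Y_S)-1\big)\big\rangle . \tag{10}
$$

The second term is rare, but its integrand may exceed $\eta$. We therefore sample it more often and scale it down. We use Huber's Bernoulli factory [5]: given $K>1$ and a coin of unknown probability $p'$ with $Kp'\le1/2$, it produces a coin of probability exactly $Kp'$, using at most $19K$ tosses on average.

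The estimator tosses a fair coin.

- **Heads.** Draw a window. If it is not clean, return $0$. Otherwise run $X,Y$ up to $S$ and return $2(Z_S-1)$.
- **Tails.** Toss a coin of probability $8bp'$, and return $0$ if it fails. Otherwise draw windows until one is not clean, and run $X,Y$ up to $S$. Estimate $r_{u-S}(X_S,Y_S)$ by a product $\hat r$, with one call per site of $B_i$. Return $(Z_S\hat r-1)/(4b)$.

Rings outside the window are drawn independently, and marked rings are decided by (8). Every subordinate call is made to the estimator itself, with fresh random numbers and the remaining horizon.

If the subordinate calls are unbiased and bounded by $\eta$, then the output is unbiased by (10). Also $|Z_S\hat r-1|\le e^{(b+1/4)\eta}-1\le2b\eta$. In both branches, therefore,

$$
|\hat s|\le\eta/2 . \tag{11}
$$

This also bounds the true ratio. Suppose $\|s_{u'}\|\le\eta$ for all $u'\le u$. Answering the subordinate calls with exact values, (11) gives $\|s_u\|\le\eta/2$. Now $s_0=0$, and $\|s_u\|$ is continuous in $u$ because $e^{-n\theta}\le h_{u+\theta}/h_u\le1$. Hence $\|s_u\|\le\eta/2$ for all $u$.

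### 4.3 Cost and exactness of the recursion

A call must not simulate all $n$ sites. We first find the sites it needs, by a backward sweep which does not look at the configuration.

Start at time $S$ with a set $D$. It contains $B_i$ and the sites read by the *direct* calls, namely those of the marked window rings up to $S$ and those of the final product. Go back to time $0$, generating only those rings outside the window whose neighbourhoods meet $D$. Each such ring adds $\mathcal N_j$ to $D$. If it is marked, it also adds the sites read by its calls.

The final $D$ is the set of sites read by the call. Every input of a generated ring belongs to $D$ at all earlier times. The output can thus be computed by running the window rings and the generated rings forward.

Assume inductively that a subordinate call reads at most $4b^2$ sites on average. There are at most $km+m\le2b$ direct calls, and they occur only in a branch of probability $4bp'$. By (9), their mean number is at most $1/(4b)$. The initial $D$ therefore has mean size at most $2b$.

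Call a site a *root* if it belongs to the initial $D$, or is inserted because a call reads it. Each root brings in its backward cone. This cone depends on earlier rings outside the window, which are independent of the insertion. It has at most $v$ sites on average, and the mean number of calls made by its marked rings is at most

$$
(2a\cdot kvT)\,k\le4\eta b .
$$

These calls create at most $4\eta b\cdot4b^2<1/2$ new roots on average. Summing over generations,

$$
\text{one initial site yields, on average, at most }2\text{ roots},\ \ 2v\text{ sites and }8\eta b\text{ calls.} \tag{12}
$$

The final $D$ has mean size at most $2b\cdot2v\le4b^2$, which closes the induction. The mean number of subordinate calls is at most

$$
\frac1{4b}+16\eta b^2<\frac12 .
$$

Whether a call is needed is independent of its own random numbers. The whole recursion thus contains at most two calls on average. Each call tests $O(b)$ windows on average and makes a sweep of bounded mean size. The mean total cost is a constant $C$.

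To justify the induction, draw all random numbers in advance and cut the recursion at depth $q$, where calls read nothing. The bounds above hold uniformly in $q$, and the sets of needed calls increase with $q$. Their union is therefore almost surely finite and obeys the same bounds.

For exactness we use the local-correctness argument of [6]. Answer the calls at depth $q$ with exact values. By Sec. 4.2 and induction, the output is unbiased and satisfies (11). It equals the actual output whenever no call at depth $q$ is needed. Letting $q\to\infty$ gives $\langle\hat s\rangle=s_u$.

The sweeps do not depend on $u$, and the recursion explores only a finite stretch of time. The output is thus constant for large $u$. We may set $u=\infty$, which simply means that the weights are never switched off.

### 4.4 The initial configuration

We use coupling from the past [7], in its local form [8]. Divide negative times into slabs of duration $T$. At time $0$ all sites are needed.

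If site $i$ is needed at the top of a slab and its window there is clean, its state follows from the window alone. Otherwise, sweep the whole slab. The sweep starts from $B_i$ and the sites read by the calls of all marked rings in the window. Random numbers are stored and shared by all sweeps.

Counting it as empty for a clean window, the starting set has mean size at most $p'b+4\eta b\cdot4b^2$. By (12), the mean number of sites that $i$ requires at the bottom of the slab is at most

$$
2b\left(\frac1{32b^2}+\frac1{16b}\right)\le\frac14 .
$$

Different slabs are independent. The mean number of needed sites thus falls by a factor of four per slab, and the exploration ends after mean work $Cn$.

The complete algorithm is the following.

1. Explore the slabs backward from time $0$ until no site is needed.
2. Run the rings found forward, to obtain the configuration at time $0$.
3. For positive times, draw rings at rate $1+a$ per site, and mark each with probability $2a/(1+a)$.
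4. Perform each ordinary ring as in the trial walk.
5. Perform each marked ring with probability (8), using the estimator with $u=\infty$.
6. Accumulate observables along the path, with no weights.

Use the same random numbers for the tilted walk started from any configuration at time $-t$, with horizon at time $u$. On $[0,\tau]$ it coincides with the output for all sufficiently large $t$ and $u$. The output therefore has the limiting law. Since $a=16kb\delta$, we have proved the main result.

**Result 2.** *Under (6), the algorithm draws an exact sample of the ground-state walk on $[0,\tau]$. On average it uses at most $n\tau$ moves of the trial walk and*

$$
C\,n\,(1+\delta\tau)
$$

*further operations, where $C$ depends only on $d$, $\rho$ and $T$.*

Independent runs give independent, unbiased estimates of diagonal observables and their imaginary-time correlations. Placing the horizon at time $0$ samples $\Phi_0\Psi_0$ instead, and $\mathcal E$ is then an unbiased estimate of $E_0$. As $\delta\to0$ at fixed $\rho$ and $T$, the cost per unit time tends to that of the trial walk.

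## 5. Two case studies

### 5.1 Continuous coordinates

Let $H=-\sum_j\nabla_j^2+V$, with $V$ bounded and each $x_j$ on a compact connected manifold. Arrays of quantum rotors are an example. Take $\Phi_0=\prod_j\phi_j(x_j)$, with normalized positive factors.

Let $p_{j,t}$ be the one-body Langevin kernels. Choose the unit of time so that $p_{j,t}(x,\cdot)\ge\phi_j^2/2$ for all $t\ge1$. We count a draw from $\phi_j^2$, from $p_{j,t}$ or from $2p_{j,t}-\phi_j^2$ as one operation. Suppose that $\mathcal E={\rm const}+\sum_j\mathcal E_j$, where $0\le\mathcal E_j\le\delta$ and $\mathcal E_j$ depends only on $\mathcal N_j$.

The state of a site is its last revealed position, together with its *age*, the time since that position was revealed. A ring of clock $j$ reveals the present positions in $\mathcal N_j$ and resets their ages. Its weight is $1-\mathcal E_j$. Averaging these weights over the ring times gives exactly $\exp(-\int\sum_j\mathcal E_j\,dt)$, as in the exact simulation of diffusions [9]. This is a local walk.

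When the age is at least one, reveal the position by tossing a fair coin. On heads draw it from $\phi_j^2$, and on tails from $2p_{j,t}-\phi_j^2$. The test succeeds if two consecutive rings touching the site are at least one unit apart and the second gives heads. From then on, the state of the site does not depend on the initial configuration.

In each interval of length three, this happens with probability at least $(1-e^{-1})^2e^{-k}/2$. Thus $\pi$ decays exponentially with $T$, and (6) holds for $\delta\le\delta_0(d,\rho)$.

It remains to read a position at a prescribed time. By the Markov property, its weighted law is the one-body kernel multiplied by $h$ of the resulting state. Propose it from the kernel, accept with probability $(1+\hat s)/(1+\eta)$, and repeat until acceptance. The walk then continues from the new state.

**Result 3.** *If $\delta\le\delta_0(d,\rho)$, the ground-state diffusion can be sampled exactly at prescribed times in $[0,\tau]$. The mean cost is $O(n(1+\tau))$, plus $O(1)$ per position read.*

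Uncoupled rotors in a weak non-constant potential, with $\Phi_0=1$, fall under both Results 1 and 3. On them the gain over reptation is exponential in $n$.

### 5.2 The quantum Ising model

The small parameter in (6) measures the error of the trial function. We now show that the coupling itself need not be small. Let

$$
H=-\sum_j\sigma_j^x+V,\qquad V(x)=-J\sum_{\langle ij\rangle}x_ix_j-\sum_jf_jx_j,\qquad x_j=\pm1,
$$

with $J\ge0$ and fields $|f_j|\le f$ of arbitrary signs. Let $\Gamma_{ij}(t)$ be the ground-state imaginary-time correlation of $x_i$ and $x_j$ at *zero* fields. Assume that, uniformly in $L$,

$$
\Gamma_{ij}(t)\le Ce^{-c(|i-j|+|t|)} . \tag{13}
$$

By exponential clustering [10], this holds whenever the zero-field gap is bounded below uniformly in $L$.

Write $\psi=\log\Psi_0$. Let $x^j$ be $x$ with spin $j$ flipped, and let $\partial_jF=F|_{x_j=+}-F|_{x_j=-}$. The ground-state walk has flip rates $q_j=\Psi_0(x^j)/\Psi_0(x)$, generator $\mathcal Q$ and semigroup $Q_t$.

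The eigenvalue equation $\sum_jq_j=V-E_0$ gives $\mathcal Qq_j=[V(x^j)-V(x)]\,q_j$. At a maximum of $q_j$, the left side is at most $1-q_j^2$. Hence $q_j\le1+\|\partial_jV\|$, and $\|\partial_j\psi\|\le C$.

We use the inequality of Ding, Song and Sun [11, Theorem 1.1 and its first corollary]. In a finite Ising ferromagnet with arbitrary fields and pinned spins,

$$
0\le\langle\sigma_o\,|\,\sigma_z=+\rangle-\langle\sigma_o\,|\,\sigma_z=-\rangle\le2\langle\sigma_o\sigma_z\rangle_0,\qquad 0\le{\rm Cov}(\sigma_o,\sigma_z)\le\langle\sigma_o\sigma_z\rangle_0 .
$$

Here the subscript means zero fields and no pinning. The lower bounds are the FKG inequality.

Apply this to the Trotter representation with free ends in time. Then let the time step vanish and the ends recede. The conditional mean of $x_j$, given the other spins at time zero, is $\tanh\partial_j\psi$. Since $\partial_j\psi$ is bounded, we obtain

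$$
0\le\partial_i\partial_j\psi\le Ce^{-c|i-j|}\quad(i\ne j),\qquad\|\partial_iQ_tx_j\|\le2\Gamma_{ij}(t). \tag{14}
$$

Let $\psi^{(i)}$ be the logarithm of the ground state of the isolated cluster $B(i,\ell)$. Given the world lines outside the cluster, the full model differs from it only by fields of size at most $2dJ$ on its boundary. Switch these fields on continuously. The covariance bound and Griffiths' inequality then give

$$
\|\partial_i\psi-\partial_i\psi^{(i)}\|\le C\sum_{|l-i|=\ell}\int\Gamma_{il}(t)\,dt\le Ce^{-c\ell}. \tag{15}
$$

*The trial function.* Order the sites, and let $x^{[i]}$ be $x$ with all spins after $i$ set to $+$. Any function satisfies

$$
F(x)=F(+)-\sum_i1_{x_i=-}\,\partial_iF(x^{[i]}). \tag{16}
$$

Define $\tilde\psi=-\sum_i1_{x_i=-}\,\partial_i\psi^{(i)}(x^{[i]})$, and compare it with (16) for $F=\psi$. Using (15) for $|i-j|\le\ell$ and (14) for the other terms, we find $\|\partial_j(\psi-\tilde\psi)\|\le\theta:=Ce^{-c\ell}$. Set

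$$
\log\Phi_0=\tilde\psi+\frac\theta2\sum_{\{i,j\}:\,0<|i-j|\le2\ell}x_ix_j .
$$

The added term makes $\partial_i\partial_j\log\Phi_0\ge0$ for all $i\ne j$. The trial rates $c_j=\Phi_0(x^j)/\Phi_0(x)$ have range $2\ell$, and

$$
\|c_j-q_j\|\le Ce^{-c\ell}. \tag{17}
$$

*The local energy.* We have $\mathcal E=V-\sum_jc_j=E_0+\sum_j(q_j-c_j)$. By the first form, $\partial_i\mathcal E$ has range $\rho=4\ell$. In the second form, use (17) for $|i-j|\le2\ell$ and (14) otherwise. This gives $\|\partial_i\mathcal E\|\le Ce^{-c\ell}$. Eq. (16) now splits $\mathcal E$ into local terms, which we shift to be non-negative. Hence $\delta\le Ce^{-c\ell}$.

*The test.* Rescale time, by a factor independent of $\ell$, so that $c_j\le1/3$. Take $\omega$ uniform in $[0,1]$. Flip a down spin if $\omega<c_j$, and an up spin if $\omega>1-c_j$. Let the middle third of the interval carry the weight.

These moves preserve the order of configurations, because $\partial_i\partial_j\log\Phi_0\ge0$. It is enough to test whether the walks from all $+$ and all $-$ agree at $j$. If $P_t$ is the trial semigroup, the test fails with probability $[P_Tx_j(+)-P_Tx_j(-)]/2$. Eqs. (13), (14) and (17) give

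$$
\|(P_T-Q_T)x_j\|\le\int_0^T\sum_i\|c_i-q_i\|\,\|\partial_iQ_tx_j\|\,dt\le Ce^{-c\ell},
$$

and $Q_Tx_j(+)-Q_Tx_j(-)\le Ce^{-cT}$.

Take $T=\ell$. Then $\pi$ and $\delta$ are exponentially small in $\ell$, while $\rho T=4\ell^2$. Condition (6) therefore holds strictly for some $\ell$ independent of $n$. Adding small finite-range terms to $V$ changes only $\delta$.

**Result 4.** *For every $d$, every $f$ and every $J$ satisfying (13), the ground-state walk can be sampled exactly at mean cost $O(n(1+\tau))$. The trial function is built by diagonalizing clusters of fixed size. The same holds after adding to $V$ arbitrary terms of fixed range, including frustrating ones, whose size per site is below a threshold independent of $n$.*

### 5.3 Comparison with other methods

We first extend Result 1 to interacting systems. Let $H=-\sum_j\sigma^x_j+V$ and $\Phi_0$ be translation invariant and satisfy (6), with fixed parameters. Put $\lambda_u(x)=\log r_u(x,x^j)$. Suppose that the error per site does not vanish: $\|\lambda_\infty\|\ge2\gamma>0$ for all $n$.

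Three bounds follow from Secs. 3 and 4.

- For $u\le T$, $\|\lambda_u\|\le Cu$. Apply Jensen's inequality to (4), and exchange $x$ and $y$. The mean number of rings touching the forward cone is at most $2kvu$.
- $\|\lambda_u-\lambda_\infty\|\le C/u$, because the time explored by the recursion has bounded mean.
- Changing spins outside $B(j,\ell)$ changes $\lambda_u$ by at most $C/\ell$. Indeed, the sites read by a call are connected to $j$ by steps of bounded length, and their mean number is bounded.

Since $\mu_t\propto\Phi_0^2h_th_{\tau-t}$, the logarithmic flip ratios of $\mu_t$ and $\mu_{t'}$ differ in norm by

$$
\Delta(t,t')=\|\lambda_t+\lambda_{\tau-t}-\lambda_{t'}-\lambda_{\tau-t'}\| .
$$

The first two bounds give constants $t_1<t_2$ and $\tau_0\ge4t_2$ with the following property for $\tau\ge\tau_0$. We have $\Delta(0,t)\le\gamma/2$ for $t\le t_1$, and $\Delta(0,t)\ge\gamma$ for $t_2\le t\le\tau/2$.

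Take $M_0=\lfloor t_1/\epsilon\rfloor$. The pairs in (i) then have $\Delta\ge\gamma/2$. For (ii), start at $0$ and take steps of length $M\epsilon$. At most $\lceil t_2/t_1\rceil$ steps lead into $[t_2,\tau/2]$, so one step has $\Delta\ge\gamma':=\gamma/\lceil t_2/t_1\rceil$. Note that $\gamma'\le\gamma/2$.

Consider any pair with $\Delta\ge\gamma'$. Fix $\ell$ so that spins outside $B(j,\ell)$ change each logarithmic flip ratio by at most $\gamma'/4$. Condition on any event outside this cube. There are two patterns in the cube whose logarithmic probability ratios, under the two measures, differ by at least $\gamma'/2$. All patterns have probabilities bounded below, since the flip ratios are bounded. The conditional affinity is thus at most a constant smaller than one.

Revealing $\lfloor L/(2\ell+1)\rfloor^d$ disjoint cubes in turn gives $\beta\le e^{-cn}$ for large $n$. Eq. (2) now yields:

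**Result 5.** *On these interacting systems, for $\tau\ge\tau_0$ and large $n$, every reptation scheme needs at least $e^{cn}/(4N)$ moves to renew its path with probability $1/2$. With the same trial function, the one-way algorithm draws an independent exact path at mean cost $O(n(1+\tau))$.*

Nemec [12] found an exponential cost for branching diffusion Monte Carlo, caused by correlations within the population. The mechanism of Sec. 2.1 is different. It does not affect path-integral methods that also move interior beads [13], although these retain finite-projection and equilibration errors. Learned guiding functions [14] and twisted particle filters [15] approximate the Doob transform and correct the remainder with weights. Perfect samplers for general Feynman–Kac laws [16, 17] work at a finite horizon, with populations of whole configurations.

The closest precedents for our recursion are the perfect samplers for classical systems of Fernández, Ferrari and Garcia [18] and of Anand and Jerrum [19]. Ref. [20] combines the latter with Bernoulli factories, and Ref. [21] also reaches linear time under spatial mixing. The idea of a subcritical recursion is taken from this literature. Those algorithms start from explicitly known local Gibbs weights. Here the local conditional probabilities of $\Psi_0^2$ are unknown, and Eq. (5) supplies them from the trial walk. Self-consistent equations for the ground-state wave function were used perturbatively by Kirkwood and Thomas [22].

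Rigorous algorithms for quantum systems include polynomial-time approximation schemes for the ferromagnetic transverse-field Ising model [23] and for weakly interacting spins [24]. There are also cluster-expansion Monte Carlo methods at high temperature [25, 26]. Result 2 is exact, linear in $n$, and holds at zero temperature. We know of no earlier method guided by a trial function that has these three properties.

## 6. Conclusions

A trial function with a fixed error per particle can make reptation exponentially slow. Under condition (6), the same trial function is enough to generate the exact ground-state walk at linear cost. The method keeps the pure estimates and imaginary-time correlations of RQMC and removes its three remaining biases.

The constants in (7) were chosen to keep the proof short and are far too conservative for direct use. The practical range of the method has not been tested. Our hypothesis requires degrees of freedom attached to sites and a trial walk that forgets locally. It does not cover gapless liquids such as the $^4$He studied in [1], or systems with a sign problem. In the continuum we have treated only product trial functions, and an extension to Jastrow factors remains open.

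## References

1. S. Baroni and S. Moroni, arXiv:cond-mat/9808213; Phys. Rev. Lett. **82**, 4745 (1999).
2. C. Pierleoni and D. M. Ceperley, arXiv:physics/0501013.
3. G. Carleo, F. Becca, S. Moroni and S. Baroni, Phys. Rev. E **82**, 046710 (2010).
4. R. Chetrite and H. Touchette, Ann. Henri Poincaré **16**, 2005 (2015).
5. M. Huber, Combin. Probab. Comput. **25**, 577 (2016).
6. M. Huber, arXiv:1907.06748.
7. J. G. Propp and D. B. Wilson, Random Struct. Algorithms **9**, 223 (1996).
8. J. van den Berg and J. E. Steif, Ann. Probab. **27**, 1501 (1999).
9. A. Beskos and G. O. Roberts, Ann. Appl. Probab. **15**, 2422 (2005).
10. B. Nachtergaele and R. Sims, Commun. Math. Phys. **265**, 119 (2006).
11. J. Ding, J. Song and R. Sun, Probab. Theory Relat. Fields **186**, 477 (2023); arXiv:2107.09243.
12. N. Nemec, Phys. Rev. B **81**, 035119 (2010).
13. D. M. Ceperley, Rev. Mod. Phys. **67**, 279 (1995).
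14. S. Pilati, E. M. Inack and P. Pieri, arXiv:1907.00907.
15. N. Whiteley and A. Lee, arXiv:1210.0220.
16. C. Andrieu, N. Chopin, A. Doucet and S. Rubenthaler, arXiv:1210.0376.
17. A. Lee, A. Doucet and K. Łatuszyński, arXiv:1407.5770.
18. R. Fernández, P. A. Ferrari and N. L. Garcia, Stoch. Process. Appl. **102**, 63 (2002).
19. K. Anand and M. Jerrum, arXiv:2106.15992.
20. K. Anand, A. Göbel, M. Pappik and W. Perkins, arXiv:2305.02450.
21. W. Feng, H. Guo and Y. Yin, arXiv:1907.06033.
22. J. R. Kirkwood and L. E. Thomas, Commun. Math. Phys. **88**, 569 (1983).
23. S. Bravyi, Quantum Inf. Comput. **15**, 1122 (2015).
24. R. L. Mann and G. Waite, arXiv:2601.21140.
25. R. L. Mann, arXiv:2608.19489.
26. J. Sánchez-Segovia and Á. M. Alhambra, arXiv:2610.03893.
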